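\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mo}{\mathcal{M}^p_q}
\newcommand{\Lc}{L^\infty_{\mathrm c}(\Omega)}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\inn}{\mathrm{int}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
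\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{\bf\Large Characterizations of Weighted and Morrey Gradient Estimates
for Degenerate Elliptic Equations on Domains with Higher Co-Dimensional
Boundaries
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 35J70;
Secondary 35J25, 35J08, 42B35, 42B37.
\endgraf \emph{Key words and phrases}. Muckenhoupt weight, Green function,
elliptic measure, Morrey space, higher co-dimensional boundary.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad In this article, we determine the weights for which
the $L^p$ gradient estimate holds for the Dirichlet problem of a degenerate
elliptic operator outside an Ahlfors regular set of dimension $d<n-1$ in
$\R^n$. The answer is a Muckenhoupt condition twisted by the Green functions
with pole at infinity. If the coefficients are uniformly continuous at the
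Whitney scale, this condition is necessary and sufficient among all weights.
For measurable coefficients and weights that are $A_p$ on interior balls, it
characterizes the Whitney-averaged estimate and, together with a purely
interior estimate, the usual one. We deduce the exact range of admissible
powers of the distance and the exact range of Morrey exponents. We also
construct scalar operators with prescribed elliptic measure and use them to
find the exponents that are admissible for all regular coefficients.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Bounding the gradient of a solution by the data is one of the first questions
in the regularity theory of divergence-form elliptic equations. For measurable
coefficients, such bounds hold in $L^p$ with $p$ close to $2$ (see \cite{Me}),
while wider ranges depend on both the coefficients and the boundary (see, for
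example, \cite{AQ,BW,JK,Sh05}). Weighted bounds are usually derived from
unweighted ones by real-variable arguments, which lead to sufficient conditions
of Muckenhoupt and reverse H\"older type (see, for example, \cite{AM,Sh05}).

We work in the setting of David, Feneuil, and Mayboroda \cite{DFM}. Let $n\ge2$,
$d\in(0,n-1)$, and $\Gamma\subset\R^n$ be a \emph{$d$-set}, that is, a closed
set with $C_0^{-1}r^d\le\Hd(\Gamma\cap B(\xi,r))\le C_0r^d$ for any
$\xi\in\Gamma$ and $r\in(0,\infty)$. Put
\[
\Omega:=\R^n\setminus\Gamma,\quad \delta:=\dist(\cdot,\Gamma),\quad
w:=\delta^{d+1-n},\quad\text{and}\quad dm:=w\,dx.
\]
Let $L:=-\dv(A\nabla\cdot)$, where $A=w\cA$ and $\cA$ is a real measurable
matrix, not necessarily symmetric, with $|\cA|\le C_1$ and
$\cA\zeta\cdot\zeta\ge C_1^{-1}|\zeta|^2$ for any $\zeta\in\R^n$. The operator
with the transposed matrix is denoted by $L^*$. For any vector field
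$f\in L^2(m)$, the Dirichlet problem
\begin{equation}\label{DP}
Lu=-\dv(wf)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma
\end{equation}
has a unique solution $u_f$ of finite energy (see \cite[Lemma 9.1]{DFM}). A
\emph{weight} is an almost everywhere positive function
$\omega\in L^1_{\rm loc}(\Omega)$, and $\|\cdot\|_{p,\omega}$ denotes the norm
of $L^p(\Omega,\omega w)$. We ask for which $p\in(1,\infty)$ and which weights
\begin{equation}\label{E}
\|\nabla u_f\|_{p,\omega}\le C\|f\|_{p,\omega}\quad\text{for any }f\in\Lc,
\end{equation}
where $\Lc$ consists of the bounded fields with compact support in $\Omega$.

Three earlier results are closest to ours. Kong, Sawano, D. Yang, S. Yang, and
Yuan \cite[Theorem 5.6]{K} proved \eqref{E} when $|p-2|<\varepsilon$ and
$\omega\in A_1(w)\cap RH_{r_0}(w)$ with $r_0>(\frac{2+\varepsilon}p)'$, where
$\varepsilon$ comes from Gehring's lemma. They deduced Morrey estimates in a
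range that also depends on $\varepsilon$ (see \cite[Corollary 5.9]{K}). Barton,
Mayboroda, and Pacati \cite{BMP1,BMP2} considered the weights
$\delta^{p(1-s)-1}$ and norms with Whitney averages. For $p\in(1,\infty)$ they
obtained the sufficient condition
\begin{equation}\label{BMP}
\frac{1-\mathfrak a^*}p<s<\mathfrak a+\frac{1-\mathfrak a}p,
\end{equation}
where $\mathfrak a$ and $\mathfrak a^*$ are at least as large as $1-d$ and as the
boundary H\"older exponents of $L$ and $L^*$. They obtained a larger polygon
when an $L^q$ Dirichlet problem is solvable. Their work also covers $p\le1$,
$p=\infty$, and $d\ge n-1$, which we do not treat. Finally, on Lipschitz domains
and for $p=2$, Shen \cite{Sh23} characterized the admissible $A_1$ weights by a
weighted reverse H\"older inequality for all local solutions.

In this article, we replace the sufficient conditions by an explicit condition
that is also necessary. Let $G$ and $G_*$ be the Green functions of $L$ and
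$L^*$ with pole at infinity, and let
\[
h:=G/\delta\quad\text{and}\quad h_*:=G_*/\delta.
\]
We write $\omega\in A_p(L)$ if, for any ball $B\subset\R^n$,
\begin{equation}\label{ApL}
\left(\int_Bh^p\omega\,dm\right)^{\frac1p}
\left(\int_Bh_*^{p'}\omega^{1-p'}\,dm\right)^{\frac1{p'}}\le C\int_Bhh_*\,dm.
\end{equation}
We prove the following for any $d$-set $\Gamma$.
\begin{enumerate}
\item[(a)] If $\cA$ is uniformly continuous at the Whitney scale, for instance
$\cA=I$, then, for any $p\in(1,\infty)$ and any weight, \eqref{E} holds if and
only if $\omega\in A_p(L)$ (see Theorem \ref{T2}).
\item[(b)] Let $\cA$ be merely measurable and assume that $\omega$ is $A_p$ on
interior balls. Then $\omega\in A_p(L)$ is equivalent to the Whitney-averaged
form of \eqref{E}. Moreover, \eqref{E} itself is equivalent to
$\omega\in A_p(L)$ together with an estimate on Whitney balls (see Theorem
\ref{T1}). This contains \cite[Theorem 5.6]{K} (see Remark \ref{RK}).
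\item[(c)] The exact form of \eqref{BMP} is $\beta_*(p')<s<1-\beta(p)$, where
$\beta$ and $\beta_*$ measure the growth of the moments of the elliptic measures
(see Theorem \ref{T3}). This range can be strictly larger than the ranges in
\cite{BMP1,BMP2}, even for $\omega\equiv1$ (see Remark \ref{Rex}).
\item[(d)] If the unweighted $L^q$ estimate holds, as it always does for $q$
near $2$, then the Morrey estimate in $\Mo(\Omega,w)$, $p>q$, holds if and only
if $\frac np>1-\alpha_\Omega$ and $\frac np-\frac{n-d-1}q>1-\alpha_\Gamma$. Here
$\alpha_\Omega$ and $\alpha_\Gamma$ are the optimal interior and boundary
H\"older exponents (see Theorem \ref{T4}).
\end{enumerate}

The real-variable method used in \cite{K} records only the integrability of the
gradients of local solutions, and not where they are large. To keep this
information, we use the comparison principle, which shows that near $\Gamma$
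all local solutions are controlled by the one function $G$. This reduces
\eqref{E} to a positive operator resembling the Bergman projection. For the
necessity, we need data of divergence form whose solutions are positive near a
given part of $\Gamma$. We obtain them from a source and a sink of equal mass,
with the sink placed so close to $\Gamma$ that it is hardly felt.

In Section \ref{S2}, we collect the facts needed on $\Omega$ and on Green
functions, study the class $A_p(L)$, and construct the test data. In Section
\ref{S3}, we prove (a), (b), and (c). In Section \ref{S4}, we prove (d). In
Section \ref{S5}, we construct scalar operators with prescribed elliptic measure
(see Proposition \ref{Preal}). It follows that every $d$-set carries an operator
whose admissible weights are exactly $A_p(w)$ for all $p\in(1,\infty)$, and that
the unweighted estimate holds for all VMO coefficients exactly when
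$1+d_0\le p\le1+1/d_0$, where $d_0:=\min\{d,1\}$ (see Corollary \ref{Csharp}).

Finally, we fix some notation. We write $X\lesssim Y$ if $X\le CY$, and
$X\sim Y$ if $X\lesssim Y\lesssim X$. The constants may depend on $n$, $d$,
$C_0$, $C_1$, the exponents, the constants in the hypotheses, and auxiliary
parameters such as $\Lambda$ and $\varepsilon$, but not on points, balls, or
data. The classes $A_p(w)$ and $RH_s(w)$ are the Muckenhoupt and the reverse
H\"older classes on $(\R^n,m)$, and $M_\mu$ is the uncentered maximal operator
of a measure $\mu$. We let $p':=\frac p{p-1}$, $\omega':=\omega^{1-p'}$, and
$\omega(E):=\int_E\omega\,dm$. A ball $B$, whose radius is denoted by $r_B$, is
a \emph{boundary ball} if it is centered on $\Gamma$ and an \emph{interior ball}
if $2B\subset\Omega$. For any $x\in\Omega$, let $\xi_x$ be a nearest point of
$\Gamma$ and, for $\Lambda\ge1$, let
\[
D_x:=B(x,\delta(x)/8)\quad\text{and}\quad
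U_\Lambda(x):=\{y\in\Omega:|x-y|\le\Lambda\min\{\delta(x),\delta(y)\}\}.
\]

\section{Preliminary Remarks}\label{S2}

This section has three parts. Subsection \ref{S21} concerns the geometry of
$\Omega$, Subsection \ref{S22} the Green functions and the class $A_p(L)$, and
Subsection \ref{S23} the test data.

\subsection{Geometric Properties of $\Omega$ and Interior Weights}\label{S21}

We use the following facts from \cite[Chapter 2 and Lemma 11.6]{DFM}. The weight
$w$ belongs to $A_1(\R^n)$. For any boundary ball $B$ and $t\in(0,1)$,
\[
m(B)\sim r_B^{d+1}\quad\text{and}\quad
|\{x\in B:\delta(x)<tr_B\}|\lesssim t^{n-d}|B|,
\]
and there exists a \emph{corkscrew point} $z_B\in\frac12B$ with
$\delta(z_B)\ge c_0r_B$, where $c_0\in(0,\frac12]$ is fixed. If
$y\in U_\Lambda(x)$, then $x$ and $y$ are joined by a polygonal path of length
$\lesssim\delta(x)$ on which $\delta\sim\delta(x)$. Note also that
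$4D_x\subset U_1(x)$ and that $y\in U_\Lambda(x)$ if and only if
$x\in U_\Lambda(y)$.

\begin{lemma}\label{Lfield}
Let $y\in U_\Lambda(x)$. Then there exist nonnegative $\psi_x\in\Cc(D_x)$ and
$\psi_y\in\Cc(D_y)$, both with Lebesgue integral $1$, and a field
$F\in\Cc(\Omega)$ such that $-\dv F=\psi_x-\psi_y$ and
$|F|\lesssim\delta(x)^{1-n}\one_{U_{\Lambda'}(x)}$, where $\Lambda'$ is
independent of $x$ and $y$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,1]\to\Omega$ be the above path from $y$ to $x$. Take a
nonnegative $\psi\in\Cc(B(0,c\delta(x)))$ with $c$ small, $\int\psi=1$, and
$\psi\lesssim\delta(x)^{-n}$. Then $\psi_x:=\psi(\cdot-x)$,
$\psi_y:=\psi(\cdot-y)$, and $F:=\int_0^1\psi(\cdot-\gamma(t))\gamma'(t)\,dt$
have the required properties.
\end{proof}

Let $A_p^\inn$ and $RH_s^\inn$ be the classes of weights that satisfy,
respectively, the $A_p$ and the $RH_s$ conditions uniformly on interior balls.
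Since $w$ is essentially constant on such balls, either $dx$ or $dm$ may be used
here. For $\varepsilon\in(0,1]$, define
\[
N_\varepsilon^{p,\omega}F(x):=\left[\frac1{\omega(D_x)}
\int_{\varepsilon D_x}|F|^p\omega\,dm\right]^{\frac1p}\quad\text{and}\quad
\cE_\Lambda F(x):=\frac1{m(D_x)}\int_{U_\Lambda(x)}|F|\,dm.
\]
We omit the superscripts when they are clear, write $N:=N_1$, and denote the
unweighted $L^2$ Whitney average $N_1^{2,1}$ by $\cW$.

\begin{lemma}\label{Lint}
Let $p\in(1,\infty)$ and $\omega\in A_p^\inn$.
\begin{enumerate}
\item[\rm(i)] If $y\in U_\Lambda(x)$, then
$\omega(U_\Lambda(x))\sim\omega(\varepsilon D_y)$, and the same holds for
$\omega'$.
\item[\rm(ii)] For any measurable $F$,
$\|N_\varepsilon F\|_{p,\omega}\sim\|F\|_{p,\omega}$ and
$\|\cE_\Lambda F\|_{p,\omega}\lesssim\|F\|_{p,\omega}$.
\item[\rm(iii)] The restriction of $\omega$ to $D_x$ extends to a weight in
$A_p(\R^n)$, uniformly in $x$.
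\end{enumerate}
Moreover, a weight belongs to $A_p^\inn$ as soon as the $A_p$ condition holds
uniformly on the balls $B(x,r)$ with $r\le\varepsilon_0\delta(x)$, for some
$\varepsilon_0>0$.
\end{lemma}

\begin{proof}
The $A_p$ condition on these small balls makes $\omega$ and $\omega'$ doubling
on them. A bounded chain of small balls along the path from $x$ to $y$ gives
$\omega(\varepsilon D_x)\sim\omega(\varepsilon D_y)$ for small $\varepsilon$.
Since $U_\Lambda(x)$ is covered by boundedly many balls $\varepsilon D_y$ with
$y\in U_\Lambda(x)$, both (i) and the last assertion follow.

The set $\{x:z\in\varepsilon D_x\}$ lies between $\frac\varepsilon2D_z$ and
$U_1(z)$. Thus, (i) and Tonelli's theorem give the first part of (ii). By
H\"older's inequality and (i),
$[\cE_\Lambda F(x)]^p\lesssim\omega(D_x)^{-1}\int_{U_\Lambda(x)}|F|^p\omega\,dm$,
and the second part follows in the same way. Finally, by the reverse H\"older
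inequality, some power $\omega^{1+\tau}$ with $\tau>0$ is still in $A_p^\inn$.
This implies (iii) by Wolff's extension theorem (see
\cite[Section IV.5]{GR}).
\end{proof}

The same use of Tonelli's theorem shows that
\begin{equation}\label{Fub}
\int_\Omega|F|\,dm\sim\int_\Omega\fint_{\varepsilon D_y}|F|\,dm\,dm(y).
\end{equation}

For a general weight, the trace operator $T$ of \cite{DFM,K} need not be
defined. We therefore express the boundary condition through the space
\[
V^p(\omega):=\left\{u\in W^{1,1}_{\rm loc}(\Omega):
\|\nabla u\|_{p,\omega}+\|u/\delta\|_{p,\omega}<\infty\right\}.
\]
The next lemma compares it with the space $\dot W_0^{1,p}(\Omega,\omega w)$ used
in \cite{K}, which consists of all $u$ with $\|\nabla u\|_{p,\omega}<\infty$ and
$Tu=0$.

\begin{lemma}\label{LHardy}
Let $p\in(1,\infty)$. If $\omega\in A_p^\inn$, then $V^p(\omega)$ is complete
and $\Cc(\Omega)$ is dense in it. If $\omega\in A_p(w)$, then
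$V^p(\omega)=\dot W_0^{1,p}(\Omega,\omega w)$ and, on this space,
$\|u/\delta\|_{p,\omega}\lesssim\|\nabla u\|_{p,\omega}$.
\end{lemma}

\begin{proof}
Completeness holds because $V^p(\omega)$ embeds into
$W^{1,1}_{\rm loc}(\Omega)$. There exist Lipschitz functions $0\le\eta_k\le1$
with compact support in $\Omega$ such that $|\nabla\eta_k|\lesssim1/\delta$ and,
on each compact subset of $\Omega$, $\eta_k=1$ for large $k$. Then
$\eta_ku\to u$ in $V^p(\omega)$ by dominated convergence, and mollification
gives the density.

Now, let $\omega\in A_p(w)$ and $\|\nabla u\|_{p,\omega}<\infty$. Then
$\nabla u\in L^1_{\rm loc}(\R^n,m)$. Let $B$ be a boundary ball and
$\langle u\rangle_B:=\fint_Bu\,dx$. The inequality
$|u(x)-\langle u\rangle_B|\lesssim\int_B|\nabla u(y)||x-y|^{1-n}\,dy$ holds for
almost every $x\in B$ and, with $Tu(x)$ in place of $u(x)$, for $\Hd$-almost
every $x\in\Gamma\cap B$ (see \cite[Chapter 3]{DFM} and
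\cite[Subsection 2.2]{K}). Since
$\int_\Gamma|\xi-y|^{1-n}\,d\Hd(\xi)\lesssim w(y)$, it follows that
\begin{equation}\label{trace}
\fint_{\Gamma\cap B}|Tu-\langle u\rangle_B|\,d\Hd\lesssim
r_B\fint_B|\nabla u|\,dm.
\end{equation}
If $Tu=0$, these two inequalities with $B=B(\xi_x,2\delta(x))$, together with
$w\in A_1(\R^n)$, give $|u(x)|\lesssim\delta(x)M_m(\nabla u)(x)$. Muckenhoupt's
theorem for doubling measures \cite{Ca} then yields
$\|u/\delta\|_{p,\omega}\lesssim\|\nabla u\|_{p,\omega}$. Conversely, by
\eqref{trace}, $T$ is continuous from $V^p(\omega)$ to $L^1_{\rm loc}(\Gamma)$.
It vanishes on $\Cc(\Omega)$ and hence on $V^p(\omega)$.
\end{proof}

\subsection{Green Functions and the Class $A_p(L)$}\label{S22}

On each ball $4D_x$, the matrix $A/w(x)$ is uniformly elliptic. We use the
classical Caccioppoli, Moser, and Harnack inequalities, the H\"older continuity
of solutions, and the maximum principle there without further comment. We call
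$u$ a \emph{local solution} in a ball $B\subset\R^n$ if $Lu=0$ in $B\cap\Omega$
and $\eta u\in\dot W_0^{1,2}(\Omega,w)$ for any $\eta\in\Cc(B)$. We need the
following results of \cite[Chapters 8, 10, and 11]{DFM}, which hold for both $L$
and $L^*$.
\begin{enumerate}
\item[(F1)] Let $B$ be a boundary ball and $u$ a local solution in $2B$. Then
$\int_B|\nabla u|^2\,dm\lesssim r_B^{-2}\int_{2B}u^2\,dm$ and
$\sup_{tB}|u|\lesssim t^{\alpha_0}\sup_B|u|$ for any $t\in(0,1)$. We take
$\alpha_0>0$ so small that it is also an interior H\"older exponent.
\item[(F2)] If $u$ and $v$ are positive local solutions in $2B$, then
$\sup_Bu\lesssim u(z_B)$ and $u/v\sim u(z_B)/v(z_B)$ on $B\cap\Omega$
(the \emph{comparison principle}).
\item[(F3)] There exists a positive Green function $g$ such that $g(\cdot,y)$
and $g(x,\cdot)$ are local solutions for $L$ and $L^*$, respectively, away from
the pole. For any $\psi\in\Cc(\Omega)$, $\int g(\cdot,y)\psi(y)\,dy$ is the
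solution of $Lu=\psi$ in $\dot W_0^{1,2}(\Omega,w)$. If $\delta(x)$,
$\delta(y)$, and $|x-y|$ are all comparable to $r$, then $g(x,y)\sim r^{1-d}$.
\item[(F4)] If $B$ is a boundary ball and $y\in\Omega\setminus2B$, then the
elliptic measure of $\Gamma\cap B$ for $L^*$ with pole $y$ is comparable to
$r_B^{d-1}g(z_B,y)$.
\end{enumerate}
Approximating $wf$ in $L^2$ by smooth fields, we deduce from (F3) that
\begin{equation}\label{rep}
u_f(x)=\int_\Omega f\cdot\nabla g(x,\cdot)\,dm\quad
\text{if $f\in\Lc$ vanishes near $x$.}
\end{equation}

Divide $g(\cdot,y)$ and the measure in (F4) by $g(x_0,y)$, where $x_0$ is fixed,
and let $y\to\infty$ along a suitable sequence (see \cite[Lemma 6.5]{DEM} and
\cite[Section 2]{DM2}). This produces a positive function $G$, which is a local
solution for $L$ in every ball, and a doubling measure $\nu$ on $\Gamma$ with
\begin{equation}\label{nu}
\nu(B)\sim r_B^{d-1}G(z_B)\quad\text{for any boundary ball }B.
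\end{equation}
Exchanging $L$ and $L^*$, we obtain $G_*$ and $\nu_*$. By (F2), any two choices
of $G$ are comparable up to a constant factor, so $A_p(L)$ is well defined. By
Harnack's inequality, $G\sim G(x)$ on $U_\Lambda(x)$ and, by (F1) and (F2),
\begin{equation}\label{decay}
G(z_{tB})\lesssim t^{\alpha_0}G(z_B)\quad\text{for any }t\in(0,1).
\end{equation}
The same holds for $G_*$. In what follows,
\[
d\mu:=hh_*\,dm,\quad \rho(x,y):=\delta(x)+\delta(y)+|x-y|,\quad\text{and}\quad
B_{x,y}:=B(\xi_x,2\rho(x,y)).
\]
Part (ii) of the next lemma is the counterpart of Bogdan's estimate \cite{Bo}
for Lipschitz domains.

\begin{lemma}\label{LGreen}
\begin{enumerate}
\item[\rm(i)] The measure $\mu$ is doubling on $\R^n$ and, for any boundary ball
$B$, $\mu(B)\sim h(z_B)h_*(z_B)r_B^{d+1}$.
\item[\rm(ii)] If $|x-y|\ge\varepsilon\rho(x,y)$, then
$g(x,y)\sim G(x)G_*(y)/\mu(B_{x,y})$.
\end{enumerate}
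\end{lemma}

\begin{proof}
We first prove (i). Let $\eta\in\Cc(2B)$ equal $1$ on $B$, with
$|\nabla\eta|\lesssim1/r_B$. By Lemma \ref{LHardy}, (F1), and (F2),
\[
\int_Bh^2\,dm\lesssim\int_\Omega|\nabla(\eta G)|^2\,dm
\lesssim r_B^{d-1}\sup_{4B}G^2\lesssim h(z_B)^2r_B^{d+1}.
\]
The same holds for $h_*$, which gives the upper bound for $\mu(B)$. Integration
over $D_{z_B}$ gives the lower bound. If $r\le\delta(x)/2$, then
$\mu(B(x,r))\sim h(x)h_*(x)w(x)r^n$. If $r\ge\delta(x)/4$, then $B(x,r)$ lies in
$B(\xi_x,5r)$ and contains a ball of radius $\sim r$ on which $\delta\sim r$, so
that
\begin{equation}\label{mu}
\mu(B(x,r))\sim\mu(B(\xi_x,5r)).
\end{equation}
Thus, $\mu$ is doubling.

Next, we prove (ii). Let $t:=\varepsilon\rho(x,y)/20$. Put
$x':=z_{B(\xi_x,t)}$ if $\delta(x)<t$ and $x':=x$ otherwise, and define $y'$ in
the same way. Since $|x-x'|,|y-y'|\le2t$ and $|x-y|\ge20t$, we may apply (F2) in
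each variable to obtain
\[
\frac{g(x,y)}{G(x)G_*(y)}\sim\frac{g(x',y)}{G(x')G_*(y)}
\sim\frac{g(x',y')}{G(x')G_*(y')}.
\]
Now $\delta(x')\sim\delta(y')\sim|x'-y'|\sim\rho(x,y)$. By (F3) and (i), the last
quotient is comparable to $1/\mu(B_{x,y})$.
\end{proof}

For nonnegative $\phi$, define
\[
\cP\phi(x):=h(x)\int_\Omega\frac{h_*(y)\phi(y)}{\mu(B_{x,y})}\,dm(y).
\]
The passage from $m$ to $\mu$ is a Doob transform (compare \cite{GS}). After it,
$\cP$ can be handled like the positive Bergman operator in \cite{BB,PR}.

\begin{lemma}\label{LP}
Let $p\in(1,\infty)$.
\begin{enumerate}
\item[\rm(i)] A weight $\omega$ belongs to $A_p(L)$ if and only if
$\omega\in A_p^\inn$ and, for any boundary ball $B$,
\begin{equation}\label{test}
\int_Bh^p\omega\,dm\lesssim h(z_B)^p\omega(D_{z_B})\quad\text{and}\quad
\int_Bh_*^{p'}\omega'\,dm\lesssim h_*(z_B)^{p'}\omega'(D_{z_B}).
\end{equation}
\item[\rm(ii)] If $\omega\in A_p(L)$, then
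$\|\cP\phi\|_{p,\omega}\lesssim\|\phi\|_{p,\omega}$ for any $\phi\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On interior balls, \eqref{ApL} is the $A_p$ condition, by Harnack's inequality.
If this condition holds, then
$\omega(D_{z_B})^{1/p}\omega'(D_{z_B})^{1/p'}\sim r_B^{d+1}$. The reverse
inequalities in \eqref{test} are always true. Hence, by Lemma \ref{LGreen}(i),
\eqref{ApL} on boundary balls is equivalent to \eqref{test}. The remaining balls
are covered by \eqref{mu}. This proves (i).

To prove (ii), let $\varpi:=h^{p-1}\omega/h_*$. Then
$\varpi\,d\mu=h^p\omega\,dm$ and $\varpi^{1-p'}d\mu=h_*^{p'}\omega'\,dm$, so
\eqref{ApL} says that $\varpi$ is an $A_p$ weight for $\mu$. Let
$\widehat B_z:=B(z,4\delta(z)/c_0)$. If $B=B_{x,y}$ and $z\in D_{z_B}$, then
$x,y\in B\subset\widehat B_z$ and
$\mu(\widehat B_z)\sim\mu(B)\sim\mu(D_{z_B})$. Therefore,
\[
\frac1{\mu(B_{x,y})}\lesssim\int_\Omega
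\frac{\one_{\widehat B_z}(x)\one_{\widehat B_z}(y)}{\mu(\widehat B_z)^2}\,d\mu(z).
\]
From this, H\"older's inequality, and Muckenhoupt's theorem for $\mu$ \cite{Ca},
we infer that, for any $\psi\ge0$,
\[
\int_\Omega\psi\,\cP\phi\,dm\lesssim
\int_\Omega M_\mu\Big(\frac\phi h\Big)M_\mu\Big(\frac\psi{h_*}\Big)\,d\mu
\lesssim\Big\|\frac\phi h\Big\|_{L^p(\varpi\,d\mu)}
\Big\|\frac\psi{h_*}\Big\|_{L^{p'}(\varpi^{1-p'}d\mu)}
=\|\phi\|_{p,\omega}\|\psi\|_{p',\omega'}.
\]
Now (ii) follows by duality.
\end{proof}

\subsection{Two Families of Test Data}\label{S23}

The first family represents a truncated interior solution by bounded data.

\begin{lemma}\label{Lcut}
Let $B:=B(x,r)\subset D_x$ and let $v$ be a bounded solution of $Lv=0$ in $B$.
Then there exists $f$ with $|f|\lesssim r^{-1}(\sup_B|v|)\one_B$ such that $u_f$
is supported in $B$ and $u_f=v$ on $\frac12B$.
\end{lemma}

\begin{proof}
Assume that $\sup_B|v|=1$. Take $\eta\in\Cc(\frac34B)$ with $\eta=1$ on
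$\frac12B$ and $|\nabla\eta|\lesssim1/r$. Then
$L(\eta v)=-\dv(vA\nabla\eta)-\phi$, where $\phi:=A\nabla v\cdot\nabla\eta$ has
integral $0$ because $Lv=0$. Bogovski\u\i's formula (see
\cite[Section III.3]{Ga}) gives a field $F\in W_0^{1,2}(B)$ with $\dv F=\phi$ and
$|F(z)|\lesssim\int_B|\phi(y)||z-y|^{1-n}\,dy$. By Caccioppoli's inequality and
the H\"older continuity of $v$, for any $z\in B$ and $t\le2r$,
\[
\int_{B(z,t)}|\phi|\,dy\lesssim w(x)r^{-1}t^{n-1}(t/r)^{\alpha_0}.
\]
Summing over dyadic $t$, we find that $|F|\lesssim w(x)/r$. Thus,
$f:=(vA\nabla\eta+F)/w$ satisfies the stated bound and $u_f=\eta v$.
\end{proof}

The second family reproduces $G$ on a boundary ball by data located at distance
$\sim r_B$ from $\Gamma$.

\begin{lemma}\label{Ldip}
There exists $\Lambda\ge1$ such that, for any boundary ball $B$, one can find a
field $f_B$ with $|f_B|\le\one_{U_\Lambda(z_B)}$ whose solution $u:=u_{f_B}$
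satisfies
\[
u\sim\frac G{h(z_B)}\ \text{ on }4B\cap\Omega\qquad\text{and}\qquad
h\lesssim h(z_B)\,\cE_\Lambda(\nabla u)\ \text{ on }B\cap\Omega.
\]
\end{lemma}

\begin{proof}
Write $B=B(\xi,r)$. Since $\Gamma$ is a $d$-set, there exists $\zeta\in\Gamma$
with $10r\le|\zeta-\xi|\lesssim r$. By Lemma \ref{LGreen},
\begin{equation}\label{prod}
g(x,y)\sim\frac{G(x)G_*(y)}{\mu(B)}\quad
\text{for any }x\in4B\cap\Omega\text{ and }y\in B(\zeta,r)\cap\Omega.
\end{equation}
Let $y_1:=z_{B(\zeta,r)}$ and $y_2:=z_{B(\zeta,tr)}$ with $t\in(0,1)$, and let
$F$ be the field of Lemma \ref{Lfield} with $-\dv F=\psi_{y_1}-\psi_{y_2}$. By
\eqref{prod}, $\int g(x,y)\psi_{y_i}(y)\,dy\sim G(x)G_*(y_i)/\mu(B)$ on
$4B\cap\Omega$, with constants independent of $t$. By \eqref{decay},
$G_*(y_2)\lesssim t^{\alpha_0}G_*(y_1)$. We fix $t$ so small that the potential
of $\psi_{y_2}$ is at most half that of $\psi_{y_1}$ on $4B\cap\Omega$. Then, on
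this set,
\[
u_{F/w}\sim\frac{G_*(z_B)}{\mu(B)}\,G\sim\frac{r^{-d}G}{h(z_B)}.
\]
Since $|F|/w\lesssim r^{-d}$, the field $f_B:=cr^dF/w$ with a small constant $c$
satisfies the size condition and the first estimate.

For the second estimate, let $x\in B\cap\Omega$ and
$y:=z_{B(\xi_x,\tau\delta(x))}$ with $\tau\in(0,1)$. Then
$D_x\cup D_y\subset4B$ and $G(y)\lesssim\tau^{\alpha_0}G(x)$. By the first
estimate, we can fix $\tau$ so small that
$\sup_{D_y}u\le\frac12\inf_{D_x}u$. If $F'$ is the field of Lemma \ref{Lfield}
for $x$ and $y$, and $\Lambda$ is large enough, then
\[
\frac{G(x)}{h(z_B)}\lesssim\int u(\psi_x-\psi_y)\,dz=\int F'\cdot\nabla u\,dz
\lesssim\delta(x)\,\cE_\Lambda(\nabla u)(x).\qedhere
\]
\end{proof}

\section{Weighted a Priori Estimates in $L^p(\Omega,\omega w)$}\label{S3}

In Subsection \ref{S31}, we separate \eqref{E} into the condition $A_p(L)$ and
an interior estimate. In Subsection \ref{S32}, we analyze the interior estimate
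and remove it for continuous coefficients. In Subsection \ref{S33}, we compute
the condition $A_p(L)$ for powers of $\delta$.

\subsection{Characterizations for Measurable Coefficients}\label{S31}

\begin{definition}
For any $x\in\Omega$ and any bounded field $f$ vanishing outside $D_x$, let
$v_{f,x}\in W_0^{1,2}(2D_x)$ solve $Lv=-\dv(wf)$ in $2D_x$. We say that the
\emph{interior estimate} $(I_{p,\omega})$ holds if
$\|\one_{D_x}\nabla v_{f,x}\|_{p,\omega}\lesssim\|f\|_{p,\omega}$ uniformly in
$x$ and $f$.
\end{definition}

This is a property of uniformly elliptic equations on balls. The following
theorem is the main result of this article.

\begin{theorem}\label{T1}
Let $p\in(1,\infty)$ and $\omega\in A_p^\inn$.
\begin{enumerate}
\item[\rm(i)] The estimate
\begin{equation}\label{EW}
\|\cW(\nabla u_f)\|_{p,\omega}\le C\|\cW f\|_{p,\omega}\quad
\text{for any }f\in\Lc
\end{equation}
holds if and only if $\omega\in A_p(L)$.
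\item[\rm(ii)] The estimate \eqref{E} holds if and only if $\omega\in A_p(L)$ and
$(I_{p,\omega})$ holds.
\item[\rm(iii)] Under the conditions in {\rm(ii)}, for any
$f\in L^p(\Omega,\omega w)$, the equation $Lu=-\dv(wf)$ has a unique weak
solution $u\in V^p(\omega)$, and
\begin{equation}\label{EV}
\|\nabla u\|_{p,\omega}+\|u/\delta\|_{p,\omega}\le C\|f\|_{p,\omega}.
\end{equation}
Here $C$ depends only on $n$, $d$, $C_0$, $C_1$, $p$, and the constants in
\eqref{ApL} and $(I_{p,\omega})$.
\end{enumerate}
\end{theorem}

Let $u_f^*$ denote the solution of \eqref{DP} for $L^*$. Testing each equation
with the solution of the other, we obtain
\begin{equation}\label{dual}
\int_\Omega\nabla u_f\cdot\widetilde f\,dm
=\int_\Omega f\cdot\nabla u^*_{\widetilde f}\,dm,
\end{equation}
and the same identity holds for the problems in $2D_x$. The sufficiency in
Theorem \ref{T1} rests on the following pointwise bound.

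\begin{lemma}\label{Lloc}
Let $p\in(1,\infty)$ and $\omega\in A_p^\inn$. Then $(I_{p,\omega})$ is
equivalent to
\begin{equation}\label{Ip}
\|\one_{D_x}\nabla u_f\|_{p,\omega}\lesssim\|f\|_{p,\omega}\quad
\text{for any $x\in\Omega$ and any bounded $f$ vanishing outside $D_x$.}
\end{equation}
If these hold, then, for any $B$ and $v$ as in Lemma \ref{Lcut},
\begin{equation}\label{S}
\|\one_{\frac12B}\nabla v\|_{p,\omega}\lesssim
\omega(B)^{\frac1p}r_B^{-1}\sup_B|v|
\end{equation}
and, for any $f\in\Lc$,
\begin{equation}\label{point}
N_{1/8}\left(|\nabla u_f|+|u_f|/\delta\right)\lesssim Nf+\cP(Nf)
\quad\text{on }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
Assume either $(I_{p,\omega})$ or \eqref{Ip}. We proceed in four steps.

\emph{Step 1.} The field $f$ in Lemma \ref{Lcut} satisfies $u_f=v_{f,x}$, so
either assumption gives \eqref{S}. By \eqref{dual}, either assumption passes to
$(L^*,p',\omega')$. Hence \eqref{S} holds for this triple as well.

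\emph{Step 2.} We claim that
\begin{equation}\label{off}
|u_f(x)|\lesssim\delta(x)\,\cP(Nf)(x)\quad
\text{if $f\in\Lc$ vanishes on $\tfrac18D_x$.}
\end{equation}
Let $\varepsilon:=\frac1{100}$ and suppose that $\varepsilon D_y$ contains a
point $z\notin\frac18D_x$. Then $\delta(x)\le64|x-z|$ and $\delta(y)\le66|x-z|$.
Thus, any $y'\in2\varepsilon D_y$ satisfies $|y'-z|\le\frac14|x-z|$ and hence
$|x-y'|\gtrsim\rho(x,y')\sim\rho(x,y)$. By Lemma \ref{LGreen},
$g(x,\cdot)\lesssim G(x)G_*(y)/\mu(B_{x,y})$ on $2\varepsilon D_y$. H\"older's
inequality and \eqref{S} for $(L^*,p',\omega')$ now give
\[
\fint_{\varepsilon D_y}|f||\nabla g(x,\cdot)|\,dm\lesssim
\frac{\omega(D_y)^{\frac1p}\omega'(D_y)^{\frac1{p'}}}{m(D_y)}\,Nf(y)\,
\frac{G(x)h_*(y)}{\mu(B_{x,y})}
\lesssim Nf(y)\,\frac{G(x)h_*(y)}{\mu(B_{x,y})}.
\]
For all other $y$, the left-hand side is zero. Integrating in $y$ and using
\eqref{Fub} and \eqref{rep}, we obtain \eqref{off}.

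\emph{Step 3.} Let $f$ be bounded and vanish outside $D_x$. Then
$Nf\lesssim Nf(x)\one_{3D_x}$, and hence
\begin{equation}\label{near}
Nf+\cP(Nf)\lesssim Nf(x)\quad\text{on }3D_x.
\end{equation}
If $y\in3D_x\setminus\frac32D_x$, then $f$ vanishes on $\frac18D_y$, so
$|u_f(y)|\lesssim\delta(x)Nf(x)$ by \eqref{off} and \eqref{near}. The function
$u_f-v_{f,x}$ solves the homogeneous equation in $2D_x$ and, by the maximum
principle, satisfies the same bound there. Cover $D_x$ by boundedly many balls
$\frac14D_y$ with $y\in D_x$ and apply \eqref{S} on $\frac12D_y\subset2D_x$. This
gives
\[
\|\one_{D_x}\nabla(u_f-v_{f,x})\|_{p,\omega}\lesssim
\omega(D_x)^{\frac1p}Nf(x)=\|f\|_{p,\omega}.
\]
Therefore, $(I_{p,\omega})$ and \eqref{Ip} are equivalent.

\emph{Step 4.} Let $f\in\Lc$, $x\in\Omega$, and $H:=\cP(Nf)$. By Harnack's
inequality and the doubling property of $\mu$, $H\sim H(x)$ on $D_x$. Write
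$u_f=u_1+u_2$, where $u_1$ is the solution with data $f\one_{\frac12D_x}$. By
\eqref{Ip}, $N(\nabla u_1)(x)\lesssim Nf(x)$ and, by \eqref{off},
$|u_1|\lesssim\delta(x)H(x)$ on $D_x\setminus\frac34D_x$. The weighted Poincar\'e
inequality on $D_x$ (see \cite{FKS} and Lemma \ref{Lint}(iii)) then yields
$N(u_1/\delta)(x)\lesssim Nf(x)+H(x)$.

On the other hand, $Lu_2=0$ in $\frac12D_x$ and, by \eqref{off},
$|u_2|\lesssim\delta(x)H(x)$ on $\frac14D_x$. Thus, \eqref{S} gives
$N_{1/8}(|\nabla u_2|+|u_2|/\delta)(x)\lesssim H(x)$. Adding these bounds, we
obtain \eqref{point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first prove the sufficiency. Let $\omega\in A_p(L)$ and $f\in\Lc$. If
$(I_{p,\omega})$ holds, then \eqref{point} and Lemmas \ref{Lint}(ii) and
\ref{LP}(ii) give \eqref{EV} for $u=u_f$, and in particular \eqref{E}.

For (i), note that $(I_{2,1})$ is the energy estimate and always holds. Hence
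$N_{1/8}^{2,1}(\nabla u_f)\lesssim\cW f+\cP(\cW f)$ by \eqref{point}. Moreover,
$\cW F\lesssim\cE_1(N_{1/8}^{2,1}F)$ for any $F$. Indeed, $D_x$ is covered by
boundedly many balls of radius $\delta(x)/400$, and each of them lies in
$\frac18D_y$ for all of its points $y$. Now \eqref{EW} follows from Lemmas
\ref{Lint}(ii) and \ref{LP}(ii).

Next, we prove the necessity. Since \eqref{E} implies \eqref{Ip}, it implies
$(I_{p,\omega})$. It remains to deduce \eqref{test} from either \eqref{E} or
\eqref{EW}. Let $f^\sharp(x):=\|f\|_{L^\infty(D_x)}$, which dominates both $|f|$
and $\cW f$ almost everywhere. By H\"older's inequality and \eqref{Fub}, either
estimate implies that, for any $f,\widetilde f\in\Lc$,
\begin{equation}\label{bil}
\left|\int_\Omega\nabla u_f\cdot\widetilde f\,dm\right|\lesssim
\|f^\sharp\|_{p,\omega}\|\widetilde f^{\,\sharp}\|_{p',\omega'}.
\end{equation}
Let $B$ be a boundary ball, $f_B$ and $u$ be as in Lemma \ref{Ldip}, and
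$\phi\ge0$ be bounded with compact support in $B\cap\Omega$. Put
$\widetilde f:=(\cE_\Lambda\phi)\nabla u/|\nabla u|$, with $\widetilde f:=0$
where $\nabla u=0$. For some $\Lambda'$, we have
$f_B^\sharp\le\one_{U_{\Lambda'}(z_B)}$ and
$\widetilde f^{\,\sharp}\lesssim\cE_{\Lambda'}\phi$. From Lemma \ref{Ldip}, the
symmetry of $U_\Lambda$, \eqref{bil}, and Lemma \ref{Lint}, we infer that
\begin{align*}
\int_Bh\phi\,dm&\lesssim h(z_B)\int_\Omega\phi\,\cE_\Lambda(\nabla u)\,dm
\sim h(z_B)\int_\Omega\nabla u\cdot\widetilde f\,dm\\
&\lesssim h(z_B)\,\omega(D_{z_B})^{\frac1p}\|\phi\|_{p',\omega'}.
\end{align*}
Taking the supremum over $\phi$ gives the first inequality in \eqref{test}. By
\eqref{dual}, the estimate \eqref{bil} also holds for $(L^*,p',\omega')$, which
gives the second one. Thus, $\omega\in A_p(L)$ by Lemma \ref{LP}(i).

Finally, we prove (iii). The existence and \eqref{EV} follow from the density of
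$\Lc$ in $L^p(\Omega,\omega w)$ and the completeness of $V^p(\omega)$. Let
$u\in V^p(\omega)$ satisfy $Lu=0$, and let $\widetilde f\in\Lc$. The hypotheses
also hold for $(L^*,p',\omega')$, so $u^*_{\widetilde f}\in V^{p'}(\omega')$. By
the density in Lemma \ref{LHardy}, each of these two functions may be used as a
test function for the other. Hence
\[
\int_\Omega\widetilde f\cdot\nabla u\,dm
=\int_\Omega\cA\nabla u\cdot\nabla u^*_{\widetilde f}\,dm=0,
\]
and so $\nabla u=0$. Applying \eqref{EV} to $f=\cA\nabla\varphi$, we find that
$\|\varphi/\delta\|_{p,\omega}\lesssim\|\nabla\varphi\|_{p,\omega}$ for any
$\varphi\in\Cc(\Omega)$, and hence for any $\varphi\in V^p(\omega)$. Thus,
$u=0$.
\end{proof}

\subsection{Interior Estimates and Continuous Coefficients}\label{S32}

We say that $\cA$ is \emph{VMO at the Whitney scale} if
\begin{equation}\label{VMO}
\lim_{\varepsilon\to0^+}\sup_{x\in\Omega}
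\fint_{\varepsilon D_x}\fint_{\varepsilon D_x}|\cA(y)-\cA(z)|\,dy\,dz=0,
\end{equation}
and \emph{uniformly continuous at the Whitney scale} if
\begin{equation}\label{UC}
\lim_{\varepsilon\to0^+}\sup_{x\in\Omega}\sup_{y\in\varepsilon D_x}
|\cA(y)-\cA(x)|=0.
\end{equation}
Both hold if $|\nabla\cA|\lesssim1/\delta$. Neither requires $\cA$ to have
boundary values or to satisfy a Carleson condition.

\begin{proposition}\label{Pint}
\begin{enumerate}
\item[\rm(i)] The estimate $(I_{p,1})$ holds for any $p$ in a neighborhood of
$2$. Under \eqref{VMO}, it holds for any $p\in(1,\infty)$.
\item[\rm(ii)] Let $1<p_0<p<p_1<\infty$. If $(I_{p_0,1})$ and $(I_{p_1,1})$ hold
and $\omega\in A^\inn_{p/p_0}\cap RH^\inn_{(p_1/p)'}$, then $(I_{p,\omega})$
holds.
\item[\rm(iii)] Under \eqref{VMO}, $(I_{p,\omega})$ holds for any
$p\in(1,\infty)$ and $\omega\in A_p^\inn$.
\end{enumerate}
\end{proposition}

\begin{proof}
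Rescale $2D_x$ to the unit ball and divide $A$ by $w(x)$. The resulting matrices
are uniformly elliptic and, under \eqref{VMO}, have a common VMO modulus. Thus,
(i) follows from the $W^{1,p}$ estimates for the Dirichlet problem in a ball in
\cite{Me} and \cite{AQ,BW}. Part (iii) follows from (i), (ii), and the
self-improvement of the $A_p$ condition.

To prove (ii), we use the following special case of \cite[Theorem 2.1]{Sh23},
in which $\langle F\rangle_{t,B}:=(\fint_B|F|^t\,dx)^{1/t}$. Let $p_0<p<s$,
$\omega\in A_{p/p_0}(\R^n)$, and $F,f\in L^p(4B_0)$. Suppose that, for any ball
$B\subset2B_0$ with $r_B\le r_{B_0}/100$, we can write $F=F_B+R_B$ with
\[
\langle F_B\rangle_{p_0,2B}\lesssim\langle f\rangle_{p_0,8B},\qquad
\langle R_B\,\omega^{\frac1s}\rangle_{s,2B}\lesssim
\left(\langle F\rangle_{p_0,8B}+\langle f\rangle_{p_0,8B}\right)
\langle\omega\rangle_{1,B}^{\frac1s}.
\]
Then
\begin{equation}\label{Shen}
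\langle F\omega^{\frac1p}\rangle_{p,B_0}\lesssim
\langle f\omega^{\frac1p}\rangle_{p,4B_0}
+\langle F\rangle_{p_0,4B_0}\langle\omega\rangle_{1,B_0}^{\frac1p}.
\end{equation}

Let $f$ be bounded and vanish outside $D_x$, and let $F:=\nabla u_f$. By
\eqref{point} for $(p_1,1)$, $F\in L^{p_1}_{\rm loc}(\Omega)$. Take
$B_0:=\frac1{32}D_y$ with $y\in D_x$, and extend $\omega$ from $D_y$ by Lemma
\ref{Lint}(iii). Let $F_B$ be the gradient of the solution with data
$f\one_{8B}$. By \eqref{Ip} for $(p_0,1)$,
$\langle F_B\rangle_{p_0,8B}\lesssim\langle f\rangle_{p_0,8B}$. Moreover,
$R_B:=F-F_B$ is the gradient of a solution in $8B$. Thus, \eqref{S} for
$(p_1,1)$ and the inequalities of Moser and Poincar\'e give
\[
\langle R_B\rangle_{p_1,2B}\lesssim\langle R_B\rangle_{1,8B}
\lesssim\langle F\rangle_{p_0,8B}+\langle f\rangle_{p_0,8B}.
\]
By Gehring's lemma, $\omega\in RH^\inn_{(p_1/s)'}$ for some $s\in(p,p_1)$, so the
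hypothesis on $R_B$ follows from H\"older's inequality. Hence \eqref{Shen}
holds. By \eqref{point} and \eqref{near} for $(p_0,1)$ and by
$\omega\in A^\inn_{p/p_0}$,
\[
\langle F\rangle_{p_0,4B_0}\lesssim\langle f\rangle_{p_0,D_x}
\lesssim\omega(D_x)^{-\frac1p}\|f\|_{p,\omega}.
\]
Covering $D_x$ by boundedly many balls $B_0$, we obtain \eqref{Ip} and hence
(ii).
\end{proof}

Thus, under \eqref{VMO}, the interior estimate may be dropped from Theorem
\ref{T1}(ii). Under \eqref{UC}, the assumption $\omega\in A_p^\inn$ may be
dropped as well.

\begin{theorem}\label{T2}
Assume \eqref{UC}. Let $p\in(1,\infty)$ and let $\omega$ be any weight. Then
\eqref{E} holds if and only if $\omega\in A_p(L)$. In this case, the conclusion
of Theorem \ref{T1}{\rm(iii)} holds.
\end{theorem}

\begin{proof}
By Theorem \ref{T1} and Proposition \ref{Pint}(iii), we only need to show that
\eqref{E} implies $\omega\in A_p^\inn$. Let $\mathcal Tf:=\nabla u_f$. By
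truncation and Fatou's lemma, \eqref{E} extends to any
$f\in L^2(m)\cap L^p(\Omega,\omega w)$.

Fix $x\in\Omega$ and let $D:=\varepsilon D_x$. Define $\widetilde A:=A(x)$ on $D$
and $\widetilde A:=A$ elsewhere, and put $S:=(A-\widetilde A)/w$. The solution
$\widetilde u_f$ for $\widetilde A$ satisfies
$\nabla\widetilde u_f=\mathcal T(f+S\nabla\widetilde u_f)$. By \eqref{UC},
$\|S\|_{L^\infty}\to0$ as $\varepsilon\to0^+$, uniformly in $x$. We fix
$\varepsilon$ so small that $\mathcal TS$ has norm at most $\frac12$ in both
$L^2(m)$ and $L^p(\Omega,\omega w)$. Then
$\nabla\widetilde u_f=\sum_{j\ge0}(\mathcal TS)^j\mathcal Tf$, so \eqref{E} holds
for $\widetilde A$, uniformly in $x$.

Let $e$ be a unit vector, $\phi\ge0$ a bounded function supported in $\frac12D$,
and $f:=w(x)w^{-1}\phi\,e$. Let $\Phi$ be the fundamental solution of the
constant coefficient operator $-\dv(\cA(x)\nabla\cdot)$. This operator
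annihilates $v:=\widetilde u_f+\partial_e\Phi*\phi$ in $D$. On
$D\setminus\frac34D$, both terms of $v$ are
$O(\delta(x)^{1-n}\|\phi\|_{L^1})$. For $\widetilde u_f$, this follows from
\eqref{rep}, (F3), and the gradient bound for constant coefficient equations.
Hence $|\nabla v|\lesssim\delta(x)^{-n}\|\phi\|_{L^1}$ on $\frac12D$.

On the line $\R e$, $\Phi(te)$ is a positive multiple of $|t|^{2-n}$ if $n\ge3$,
and a positive multiple of $-\log|t|$ plus a constant if $n=2$. Thus,
$\partial_e^2\Phi(y)\gtrsim|y|^{-n}$ on a fixed double cone around this line. Let
$B:=B(x,r)$ and $B':=B+Kre$, where $K$ is a large constant and
$r\le\varepsilon_0\delta(x)$ with $\varepsilon_0$ small. If $\phi$ is supported
in one of these two balls, the preceding bounds give
$|\nabla\widetilde u_f|\gtrsim r^{-n}\|\phi\|_{L^1}$ on the other.

We conclude as in \cite[Chapter V, \S4.6]{St}. Taking $\phi=\one_{B'}$ in
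\eqref{E} for $\widetilde A$ gives $\omega(B)\lesssim\omega(B')$. Taking
$\phi=\min\{\omega',k\}\one_B$, for which $\phi^p\omega\le\phi$, gives
$(\fint_{B'}\omega)(\fint_B\phi)^{p-1}\lesssim1$. Letting $k\to\infty$, we obtain
the $A_p$ condition on $B$. By the last assertion of Lemma \ref{Lint},
$\omega\in A_p^\inn$.
\end{proof}

\subsection{Powers of the Distance Function}\label{S33}

For any $\xi\in\Gamma$ and $t>0$, let $\Theta(\xi,t):=t^{-d}\nu(B(\xi,t))$, which
is comparable to $h(z_{B(\xi,t)})$ by \eqref{nu}. Let $\beta(p)$ be the infimum
of all $\beta\in\R$ such that
\[
\left[\fint_{\Gamma\cap B(\zeta,r)}\Theta(\xi,t)^p\,d\Hd(\xi)\right]^{\frac1p}
\le C_\beta\left(\frac rt\right)^\beta\Theta(\zeta,r)\quad
\text{for any }\zeta\in\Gamma\text{ and }0<t\le r,
\]
and define $\beta_*(p)$ in the same way from $\nu_*$. Let $\alpha_\Gamma$ be the
supremum of all $\alpha$ such that $G(z_{tB})\le C_\alpha t^\alpha G(z_B)$ for
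any boundary ball $B$ and any $t\in(0,1)$.

\begin{theorem}\label{T3}
Let $p\in(1,\infty)$, $s\in\R$, and $\omega:=\delta^{p(1-s)-1}$. Then \eqref{EW}
holds if and only if
\begin{equation}\label{range}
\beta_*(p')<s<1-\beta(p),
\end{equation}
and \eqref{E} holds if and only if both \eqref{range} and $(I_{p,1})$ hold.
Moreover,
\begin{equation}\label{ab}
\max\{0,1-d\}<\alpha_\Gamma\le1\quad\text{and}\quad
0\le\beta(p)\le\frac{1-\alpha_\Gamma}{p'}.
\end{equation}
\end{theorem}

\begin{proof}
The weight $\omega$ is essentially constant on interior balls, so
$\omega\in A_p^\inn$ and $(I_{p,\omega})$ is equivalent to $(I_{p,1})$. Also,
$\omega'=\delta^{p's-1}$. By Theorem \ref{T1}, Lemma \ref{LP}(i), and symmetry,
it suffices to show that the first inequality in \eqref{test} holds if and only
if $\gamma:=1-s>\beta(p)$.

Let $Z(\xi,t):=\{x\in B(\xi,t):\delta(x)\ge c_0t/2\}$. Then, for any
$x\in\Omega$,
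\[
t^{p\gamma}\Theta(\xi,t)^p\sim t^{-d}\int_{Z(\xi,t)}h^p\omega\,dm
\quad\text{and}\quad
\int_0^\infty\!\!\int_\Gamma\one_{Z(\xi,t)}(x)\,t^{-d}\,d\Hd(\xi)\frac{dt}t\sim1.
\]
By Tonelli's theorem and the doubling property of $\nu$, the first inequality in
\eqref{test} holds for all boundary balls if and only if, for all
$\zeta\in\Gamma$ and $r>0$,
\begin{equation}\label{Carl}
\int_0^r\!\!\int_{\Gamma\cap B(\zeta,r)}t^{p\gamma}\Theta(\xi,t)^p\,d\Hd(\xi)
\frac{dt}t\lesssim r^{d+p\gamma}\Theta(\zeta,r)^p.
\end{equation}
This clearly holds if $\gamma>\beta(p)$.

Conversely, assume \eqref{Carl}. Fix $\zeta_0\in\Gamma$ and $R>0$, and let
\[
\chi(\xi):=e^{-|\xi-\zeta_0|/R},\quad
\Phi(t):=t^{p\gamma}\int_\Gamma\chi\,\Theta(\cdot,t)^p\,d\Hd,\quad
\Psi(r):=\int_0^r\Phi(t)\frac{dt}t.
\]
The doubling property gives $\Phi(t)\lesssim\Psi(t)$ and
$\Phi(R)\lesssim R^{d+p\gamma}\Theta(\zeta_0,R)^p$. For $r\le R$, multiply
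\eqref{Carl} by $r^{-d}\chi(\zeta)$ and integrate in $\zeta$. This yields
$\Psi(r)\le K\Phi(r)$, with $K$ independent of $\zeta_0$, $R$, and $r$. Since
$\Phi(r)=r\Psi'(r)$ almost everywhere, it follows that, for any $t\le R$,
\[
\Phi(t)\lesssim\Psi(t)\le(t/R)^{\frac1K}\Psi(R)
\lesssim(t/R)^{\frac1K}R^{d+p\gamma}\Theta(\zeta_0,R)^p.
\]
Hence $\beta(p)\le\gamma-\frac1{Kp}<\gamma$.

Finally, we prove \eqref{ab}. By \eqref{decay}, $\alpha_\Gamma>0$. Since $\nu$ is
doubling and $\Gamma$ is uniformly perfect, $\nu(tB)\lesssim t^\tau\nu(B)$ for
some $\tau>0$. Thus, $\alpha_\Gamma\ge1-d+\tau$ by \eqref{nu}. For $t\le r$ and
$\alpha<\alpha_\Gamma$, Tonelli's theorem and \eqref{nu} give, respectively,
\[
\fint_{\Gamma\cap B(\zeta,r)}\Theta(\cdot,t)\,d\Hd\sim\Theta(\zeta,r)
\quad\text{and}\quad
\sup_{\Gamma\cap B(\zeta,r)}\Theta(\cdot,t)\lesssim
\left(\frac rt\right)^{1-\alpha}\Theta(\zeta,r).
\]
These imply $\alpha\le1$ and, by H\"older's inequality,
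$0\le\beta(p)\le(1-\alpha)/p'$.
\end{proof}

\begin{remark}\label{RK}
\begin{enumerate}
\item[(i)] Inserting the upper bound in \eqref{ab} into \eqref{range}, we recover
the range \eqref{BMP} of \cite{BMP1}.
\item[(ii)] Take $s=1/p'$ in Theorem \ref{T3}. The unweighted estimate holds if
and only if $(I_{p,1})$ holds, $p\beta(p)<1$, and $p'\beta_*(p')<1$. By
Proposition \ref{Pint}(i) and \eqref{ab}, this is the case for all $p$ near $2$.
\item[(iii)] Suppose that the unweighted estimate holds for $p_0$ and $p_1$, that
$p_0<p<p_1$, and that $\omega\in A_{p/p_0}(w)\cap RH_{(p_1/p)'}(w)$. By Theorem
\ref{T1} and \eqref{test}, $\fint_Bh^{p_1}\,dm\lesssim h(z_B)^{p_1}$ and
$\fint_Bh_*^{p_0'}\,dm\lesssim h_*(z_B)^{p_0'}$ on boundary balls. H\"older's
inequality then gives
\[
\fint_Bh^p\omega\,dm\lesssim h(z_B)^p\fint_B\omega\,dm,\qquad
\fint_Bh_*^{p'}\omega'\,dm\lesssim
h_*(z_B)^{p'}\left(\fint_B\omega\,dm\right)^{1-p'},
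\]
so $\omega\in A_p(L)$. By Proposition \ref{Pint}(ii), Theorem \ref{T1}, and Lemma
\ref{LHardy}, the problem \eqref{DP} is uniquely solvable in
$\dot W_0^{1,p}(\Omega,\omega w)$, with \eqref{EV}. The case where
$\omega\in A_1(w)$ and $p_0,p_1$ are close to $2$ is \cite[Theorem 5.6]{K}.
\end{enumerate}
\end{remark}

\section{A Priori Estimates in Weighted Morrey Spaces $\Mo(\Omega,w)$}\label{S4}

In this section, we find the exact range of the Morrey estimate. Let
$1<q<p<\infty$,
\[
\kappa:=\frac nq-\frac np,\quad\text{and}\quad
\lambda:=\frac np-\frac{n-d-1}q=\frac{d+1}q-\kappa.
\]
The space $\Mo(\Omega,w)$ of \cite{K} is normed by
$\|f\|_{\Mo}:=\sup_Br_B^{-\kappa}\|\one_Bf\|_{q,1}$, where $B$ ranges over all
balls in $\R^n$. Let $\alpha_\Omega$ be the supremum of all $\alpha\in(0,1]$ such
that $\osc_{tB}v\le C_\alpha t^\alpha\osc_Bv$ for any $t\in(0,1)$ and any $B$ and
$v$ as in Lemma \ref{Lcut}.

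\begin{theorem}\label{T4}
Let $1<q<p<\infty$ and assume that \eqref{E} holds for the exponent $q$ and the
weight $1$. Then
\begin{equation}\label{EM}
\|\nabla u_f\|_{\Mo}\le C\|f\|_{\Mo}\quad\text{for any }f\in\Lc
\end{equation}
if and only if
\begin{equation}\label{Mrange}
\frac np>1-\alpha_\Omega\quad\text{and}\quad
\frac np-\frac{n-d-1}q>1-\alpha_\Gamma.
\end{equation}
In this case, for any $f\in\Mo(\Omega,w)$, the problem \eqref{DP} has a unique
weak solution $u$ with $\nabla u\in\Mo(\Omega,w)$ and $Tu=0$, and
$\|\nabla u\|_{\Mo}\le C\|f\|_{\Mo}$.
\end{theorem}

\begin{proof}
By Theorem \ref{T1}, $1\in A_q(L)$ and $(I_{q,1})$ holds. Steps 1 and 2 prove the
sufficiency, and Steps 3 and 4 the necessity.

\emph{Step 1.} Assume \eqref{Mrange}. Choose $\alpha\in(1-\lambda,\alpha_\Gamma)$
and then $\sigma$ with $q\kappa<\sigma<d+1-q(1-\alpha)$. For $\xi\in\Gamma$ and
$r>0$, let $\omega:=(r+|\cdot-\xi|)^{-\sigma}$. This weight is essentially
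constant on interior balls, so $(I_{q,\omega})$ holds. We check \eqref{test} for
a boundary ball $B$ of radius $R$, uniformly in $\xi$ and $r$.

If $r+\dist(\xi,B)\ge R$, then $\omega$ is essentially constant on $B$, and
\eqref{test} follows from $1\in A_q(L)$. Otherwise, $B\subset B':=B(\xi,3R)$,
$\omega\gtrsim R^{-\sigma}$ on $B$, and $\omega\sim R^{-\sigma}$ on $D_{z_B}$.
The second inequality in \eqref{test} again follows from $1\in A_q(L)$, while
\begin{align*}
\int_Bh^q\omega\,dm&\lesssim\sum_{j\ge0}(2^{-j}R)^{-\sigma}\int_{2^{-j}B'}h^q\,dm\\
&\lesssim\sum_{j\ge0}(2^{-j}R)^{d+1-\sigma}2^{jq(1-\alpha)}h(z_B)^q
\lesssim R^{d+1-\sigma}h(z_B)^q.
\end{align*}
Thus, $\omega\in A_q(L)$. Since $\sigma<d+1$, the same computation with $h$ and
$h_*$ replaced by $1$ gives $\omega\in A_q(w)$. Summing over dyadic annuli and
using $\sigma>q\kappa$, we find that
\begin{equation}\label{emb}
\|f\|_{q,\omega}^q\lesssim r^{q\kappa-\sigma}\|f\|_{\Mo}^q.
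\end{equation}
Since $\omega\sim r^{-\sigma}$ on $B(\xi,r)$, Theorem \ref{T1} implies that, for
any $f\in\Lc$,
\begin{equation}\label{ball}
\|\one_B\nabla u_f\|_{q,1}\lesssim r_B^\kappa\|f\|_{\Mo}
\end{equation}
for any boundary ball $B$, and hence for any $B=B(x,r)$ with $r\ge\delta(x)/8$.

\emph{Step 2.} We treat the smaller balls by the classical Morrey--Campanato
argument. Let $B_j:=2^{-j}D_x$ and choose
$\alpha\in(\max\{0,1-\frac np\},\alpha_\Omega)$, so that
$\tau:=\frac np-1+\alpha>0$. Suppose that $Lv=0$ in $B_j$ and $k\ge j+2$. By
\eqref{S} for $(q,1)$ and the inequalities of Moser and Poincar\'e,
\[
\left(\fint_{B_k}|\nabla v|^q\,dm\right)^{\frac1q}\lesssim
\frac{\osc_{B_{k-1}}v}{r_{B_k}}\lesssim
2^{(k-j)(1-\alpha)}\left(\fint_{B_j}|\nabla v|^q\,dm\right)^{\frac1q}.
\]
Consequently, for any $k\ge j$,
\begin{equation}\label{Camp}
\|\one_{B_k}\nabla v\|_{q,1}\lesssim
2^{-(k-j)(\kappa+\tau)}\|\one_{B_j}\nabla v\|_{q,1}.
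\end{equation}
Write $f=\sum_{j=0}^kf_j+f\one_{B_k}$, where $f_0:=f\one_{\Omega\setminus B_0}$
and $f_j:=f\one_{B_{j-1}\setminus B_j}$ for $j\ge1$. Then
$\|\one_{B_j}\nabla u_{f_j}\|_{q,1}\lesssim r_{B_j}^\kappa\|f\|_{\Mo}$. For $j=0$
this follows from Step 1, and for $j\ge1$ from the $L^q$ estimate. Apply
\eqref{Camp} to each $u_{f_j}$ and the $L^q$ estimate to $f\one_{B_k}$. Summing,
we obtain \eqref{ball} for $B_k$, and hence \eqref{EM}.

Now, fix one weight $\omega$ as in Step 1. By \eqref{emb}, any
$f\in\Mo(\Omega,w)$ is the limit in $L^q(\Omega,\omega w)$ of its truncations.
Theorem \ref{T1}(iii), Lemma \ref{LHardy}, and Fatou's lemma then give a solution
with $Tu=0$ and the Morrey bound. Any solution with $\nabla u\in\Mo(\Omega,w)$
and $Tu=0$ belongs to $V^q(\omega)$, by \eqref{emb} and Lemma \ref{LHardy}, so it
is unique.

\emph{Step 3.} Assume \eqref{EM}. Let $B=B(\xi,r)$ be a boundary ball,
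$B_j:=2^{-j}B$, $r_j:=2^{-j}r$, and
\[
f:=\sum_{j=0}^kr_j^{-\lambda}f_{B_j},
\]
where $f_{B_j}$ is as in Lemma \ref{Ldip}. On the support of $f_{B_j}$, we have
$\delta\sim|\cdot-\xi|\sim r_j$. Thus, $|f|^qw\lesssim|\cdot-\xi|^{-nq/p}$ and,
since $q<p$, $\|f\|_{\Mo}\lesssim1$ uniformly in $k$. By \eqref{trace} and
\eqref{EM}, $\fint_{B_k}u_f\,dx\lesssim r_k^{1-\lambda}$.

Let $b_j:=r_j^{-\lambda}/h(z_{B_j})$ and $S_k:=\sum_{j=0}^kb_j$. By Lemma
\ref{Ldip}, $u_f\gtrsim S_kG$ on $B_k$, so
$\fint_{B_k}u_f\,dx\gtrsim S_kr_kh(z_{B_k})$. Hence $S_k\le Cb_k$ with $C>1$,
that is, $S_{k-1}\le(1-C^{-1})S_k$. It follows that $b_k\gtrsim2^{k\tau}b_0$ for
some $\tau>0$, which means that
$G(z_{B_k})\lesssim2^{-k(1-\lambda+\tau)}G(z_B)$. Therefore,
$\alpha_\Gamma>1-\lambda$.

\emph{Step 4.} It remains to show that $\alpha_\Omega>\gamma:=1-\frac np$. We may
assume that $\gamma>0$. Let $B=B(x,r)$ and $v$ be as in Lemma \ref{Lcut}, with
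$v(x)=0$. Put $B_j:=2^{-j}B$, $r_j:=2^{-j}r$, and $M_j:=\sup_{B_j}|v|$. Consider
any $k$ with $M_{k+1}>0$, and let $b_j:=r_j^\gamma/M_j$ and
$S_k:=\sum_{j=0}^kb_j$. Let $f_j$ be the field of Lemma \ref{Lcut} for $B_j$, and
let $f:=\sum_{j=0}^kb_jf_j$. Then $|f|\lesssim|\cdot-x|^{-n/p}\one_B$, so
$\|f\|_{\Mo}\lesssim w(x)^{1/q}$.

Since $u_f$ is supported in $B$, \eqref{EM} gives
$\fint_{B(y,t)}|\nabla u_f|\,dz\lesssim t^{\gamma-1}$ for any ball $B(y,t)$. By
Morrey's Dirichlet growth theorem, $|u_f(y)-u_f(x)|\lesssim|y-x|^\gamma$. As
$u_f=S_kv$ on $B_{k+1}$, this implies $S_k\le Cb_{k+1}$. Thus,
$S_{k+1}\ge(1+C^{-1})S_k$, and hence $M_k\lesssim2^{-k(\gamma+\tau)}M_0$ for some
$\tau>0$ and all $k$. Therefore, $\alpha_\Omega>\gamma$.
\end{proof}

\begin{remark}
In our notation, the range in \cite[Corollary 5.9]{K} is $|q-2|<\varepsilon$ and
$\lambda>\frac{d+1}{2+\varepsilon}$. For $q=2$, it shrinks to nothing as
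$\varepsilon\to0^+$. By \eqref{ab}, the range \eqref{Mrange} contains all $p\le n$
with $\lambda\ge\min\{d,1\}$, whatever the ellipticity constant is. For instance,
if $d>1$ and $q=2$, then \eqref{EM} holds for any measurable coefficients and any
$p\in(2,\frac{2n}{n-d+1}]$. Theorem \ref{T4} also shows that \eqref{EM} always
fails at the endpoints of \eqref{Mrange}.
\end{remark}

\section{Applications to Operators with Prescribed Elliptic Measures}\label{S5}

In this section, we construct operators for which the preceding conditions can
be computed. For $d<n-2$, David, Engelstein, and Mayboroda \cite{DEM} observed
that a power of the Newtonian potential of $\Hd|_\Gamma$ is the Green function
with pole at infinity of a scalar operator. We adapt their idea by using the
potential of an auxiliary degenerate operator. For a different construction on
the planar four-corner Cantor set, see \cite{DM1}.

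\begin{proposition}\label{Preal}
Let $0<\alpha_1\le\alpha_2<2(n-d)-1$ and let $\nu_0$ be a nonzero Radon measure
on $\Gamma$ such that, for any boundary ball $B$ and $t\in(0,1)$,
\[
t^{d-1+\alpha_2}\nu_0(B)\lesssim\nu_0(tB)\lesssim t^{d-1+\alpha_1}\nu_0(B).
\]
Then there exists a scalar function $a\in C^\infty(\Omega)$, with $a\sim w$ and
$|\nabla a|\lesssim a/\delta$, such that, for $L:=-\dv(a\nabla\cdot)$ and a
suitable normalization, $\nu(B)\sim\nu_0(B)$ for any boundary ball $B$. In
particular, $L$ satisfies \eqref{UC}.
\end{proposition}

\begin{proof}
Let $\phi(\xi,r):=r^{1-d}\nu_0(B(\xi,r))$ and $\phi(x):=\phi(\xi_x,\delta(x))$.
For any boundary ball $B=B(\xi,r)$ and $x\in B\cap\Omega$,
\begin{equation}\label{phi}
(\delta(x)/r)^{\alpha_2}\lesssim\phi(x)/\phi(\xi,r)\lesssim
(\delta(x)/r)^{\alpha_1}.
\end{equation}
Choose $s>0$ with $\alpha_2(1+s)<2(n-d)-1$. A Whitney partition of unity gives a
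smooth function $b\sim w\phi^{1+s}$ on $\Omega$ with $|\nabla b|\lesssim b/\delta$.
By \eqref{phi} and $n-d-1-\alpha_2(1+s)>d-n$,
\[
\int_Bb\,dx\sim r^{d+1}\phi(\xi,r)^{1+s}\quad\text{and}\quad
\int_Bb^{-1}\,dx\lesssim r^{2n-d-1}\phi(\xi,r)^{-1-s}.
\]
Since $b$ is essentially constant on interior balls, $b\in A_2(\R^n)$.

Let $g_R$ be the Green function of $-\dv(b\nabla\cdot)$ in the whole ball
$B(0,R)$. By \cite[Theorem 3.3]{FJK}, for any $x,y\in B(0,R/4)$,
\[
g_R(x,y)\sim\int_{|x-y|}^R\left(\int_{B(x,t)}b\,dz\right)^{-1}t\,dt,
\]
with constants that are independent of $R$ by scaling. The functions
$U_R:=\int_{B(0,R/4)}g_R(\cdot,\xi)\,d\nu_0(\xi)$ solve $\dv(b\nabla U_R)=0$ in
$\Omega\cap B(0,R)$. By Tonelli's theorem, $U_R(x)$ is comparable to a quantity
that increases, as $R\to\infty$, to
\[
\int_{\delta(x)}^\infty\frac{t\,\nu_0(B(x,t))}{\int_{B(x,t)}b\,dz}\,dt
\sim\int_{\delta(x)}^\infty\phi(\xi_x,t)^{-s}\frac{dt}t\sim\phi(x)^{-s}.
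\]
Thus, a subsequence converges locally uniformly to a smooth solution $U$ of
$\dv(b\nabla U)=0$ in $\Omega$ with $U\sim\phi^{-s}$. By the Schauder estimates,
$|\nabla U|\lesssim U/\delta$. Define
\[
a:=bU^{1+\frac1s}\quad\text{and}\quad G_0:=U^{-\frac1s}.
\]
Then $a\sim w$, $|\nabla a|\lesssim a/\delta$, $G_0\sim\phi$, and
$a\nabla G_0=-s^{-1}b\nabla U$. Hence $LG_0=0$ in $\Omega$.

Let $\eta\in\Cc(\R^n)$ and $\tau>0$. By \eqref{phi}, $\eta(G_0-\tau)_+$ has
compact support in $\Omega$. Testing the equation with $\eta^2(G_0-\tau)_+$ shows
that $\eta(G_0-\tau)_+$ stays bounded in $\dot W_0^{1,2}(\Omega,w)$ as
$\tau\to0^+$. Therefore, $G_0$ is a local solution in every ball. By (F2),
$G\sim G_0\sim\phi$ after normalization, and the conclusion follows from
\eqref{nu}.
\end{proof}

\begin{corollary}\label{Csharp}
Let $\Gamma$ be any $d$-set with $d\in(0,n-1)$, and let $d_0:=\min\{d,1\}$.
\begin{enumerate}
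\item[\rm(i)] There exists a scalar operator $L$ on $\Omega$ such that, for any
$p\in(1,\infty)$, \eqref{E} holds if and only if $\omega\in A_p(w)$ and, for any
$1<q<p<\infty$, \eqref{EM} holds if and only if $\frac np>\frac{n-d-1}q$.
\item[\rm(ii)] If $1+d_0\le p\le1+1/d_0$, then \eqref{E} with $\omega\equiv1$
holds for any $L$ satisfying \eqref{VMO}. For any other $p\in(1,\infty)$, it
fails for some scalar operator on $\Omega$ satisfying \eqref{UC}.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Proposition \ref{Preal} to $\nu_0:=\Hd|_\Gamma$, with
$\alpha_1=\alpha_2=1$. Then $h=h_*\sim1$, so $A_p(L)=A_p(w)$ and
$\alpha_\Gamma=1$. The Schauder estimates give $\alpha_\Omega=1$. Now (i) follows
from Theorems \ref{T2} and \ref{T4}.

Next, we prove (ii). If $1+d_0\le p\le1+1/d_0$, then \eqref{ab} gives
$p\beta(p)<d_0(p-1)\le1$ and $p'\beta_*(p')<d_0(p'-1)\le1$. The estimate then
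follows from Remark \ref{RK}(ii) and Proposition \ref{Pint}(i).

For the second assertion, we may assume that $p>1+1/d_0$, by \eqref{dual} and
the symmetry of scalar operators. Choose $\gamma\in(0,d_0)$ with
$p\gamma\ge1+d_0$. Let $\Sigma\subset\Gamma$ be a point if $d\le1$, and a closed
Ahlfors regular subset of dimension $d-1$ if $d>1$. Such a subset exists by
\cite{MS}. Let $d\nu_0:=\dist(\cdot,\Sigma)^{-\gamma}\,d\Hd|_\Gamma$. For
$\tau\le t$, the part of $\Gamma\cap B(\xi,t)$ within distance $\tau$ of $\Sigma$
has $\Hd$ measure $O(t^d(\tau/t)^{d_0})$. Since $\gamma<d_0$, it follows that
\[
\nu_0(B(\xi,t))\sim t^d[t+\dist(\xi,\Sigma)]^{-\gamma}.
\]
Thus, Proposition \ref{Preal} applies with $\alpha_1=1-\gamma$ and $\alpha_2=1$,
and gives an operator with $h\sim\dist(\cdot,\Sigma)^{-\gamma}$.

Fix a ball $B$ centered on $\Sigma$, and let $\Sigma_\tau$ be the part of $B$
within distance $\tau$ of $\Sigma$. For small $\tau$, $\Sigma_\tau$ contains
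$\gtrsim\tau^{d_0-d}$ disjoint boundary balls of radius $\tau$. Hence
$\int_{\Sigma_\tau}h^p\,dm\gtrsim\tau^{1+d_0-p\gamma}\ge1$. Since
$m(\Sigma_\tau)\to0$ as $\tau\to0^+$, this forces $\int_Bh^p\,dm=\infty$. Thus,
$1\notin A_p(L)$, and \eqref{E} fails by Theorem \ref{T1}.
\end{proof}

\begin{remark}\label{Rex}
\begin{enumerate}
\item[(i)] In the interior of the range, the positive part of Corollary
\ref{Csharp}(ii) also follows from \eqref{BMP}, because
$\mathfrak a,\mathfrak a^*\ge1-d$. The negative part shows that this range is
optimal on every $d$-set. Unlike the example in \cite[Remark 5.8(ii)]{K}, our
coefficients are smooth in $\Omega$, and the failure comes from the boundary.
\item[(ii)] The range \eqref{range} need not be a polygon in the coordinates
$(s,1/p)$. Let $n\ge3$ and let $\Gamma$ be a line. Let $\nu_0$ give mass $1$ to
each interval $[k,k+1)$ with $k\in\mathbb Z$, and divide the mass of each triadic
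subinterval among its three children in the proportions
$\frac14,\frac12,\frac14$. Adjacent triadic intervals of equal length have masses
within a factor $2$ of each other. Thus, Proposition \ref{Preal} applies with
$\alpha_1=\log_32$ and $\alpha_2=\log_34$. In each generation, the density
$\nu_0(J)/|J|$ of a triadic interval $J$ is multiplied by $\frac34$, $\frac32$,
or $\frac34$. Hence, for the resulting operator,
\[
\alpha_\Gamma=\log_32\quad\text{and}\quad
\beta(p)=\beta_*(p)=\frac1p\log_3\frac{2(3/4)^p+(3/2)^p}3.
\]
By Remark \ref{RK}(ii), the unweighted estimate with $p\ge2$ holds if and only if
$2(3/4)^p+(3/2)^p<9$, that is, $p<5.29\ldots$. With the best possible value
$\mathfrak a=\log_32$, the condition \eqref{BMP} gives only
$p<1+(1-\log_32)^{-1}=3.70\ldots$. Since $\nu_0$ is singular, no $L^q$ Dirichlet
problem is solvable, so the larger polygons in \cite{BMP1,BMP2} do not apply.
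\end{enumerate}
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AM} P. Auscher and J. M. Martell, Weighted norm inequalities,
off-diagonal estimates and elliptic operators. Part I: General operator theory
and weights, Adv. Math. 212 (2007), 225--276.

\bibitem{AQ} P. Auscher and M. Qafsaoui, Observations on $W^{1,p}$ estimates for
divergence elliptic equations with VMO coefficients, Boll. Unione Mat. Ital.
Sez. B (8) 5 (2002), 487--509.

\bibitem{BMP1} A. Barton, S. Mayboroda and A. Pacati, The Poisson problem in
domains with Ahlfors regular boundary, arXiv:2603.22067.

\bibitem{BMP2} A. Barton, S. Mayboroda and A. Pacati, The Dirichlet problem with
boundary data of fractional smoothness in domains with Ahlfors regular boundary,
arXiv:2610.07225.

\bibitem{BB} D. B\'ekoll\'e and A. Bonami, In\'egalit\'es \`a poids pour le noyau
de Bergman, C. R. Acad. Sci. Paris S\'er. A-B 286 (1978), A775--A778.

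\bibitem{Bo} K. Bogdan, Sharp estimates for the Green function in Lipschitz
domains, J. Math. Anal. Appl. 243 (2000), 326--337.

\bibitem{BW} S.-S. Byun and L. Wang, Elliptic equations with BMO coefficients in
Reifenberg domains, Comm. Pure Appl. Math. 57 (2004), 1283--1310.

\bibitem{Ca} A. P. Calder\'on, Inequalities for the maximal function relative to
a metric, Studia Math. 57 (1976), 297--306.

\bibitem{DEM} G. David, M. Engelstein and S. Mayboroda, Square functions,
nontangential limits, and harmonic measure in codimension larger than 1, Duke
Math. J. 170 (2021), 455--501.

\bibitem{DFM} G. David, J. Feneuil and S. Mayboroda, Elliptic theory for sets
with higher co-dimensional boundaries, Mem. Amer. Math. Soc. 274 (2021),
no. 1346.

\bibitem{DM1} G. David and S. Mayboroda, Good elliptic operators on Cantor sets,
Adv. Math. 383 (2021), Paper No. 107687.

\bibitem{DM2} G. David and S. Mayboroda, Approximation of Green functions and
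domains with uniformly rectifiable boundaries of all dimensions, Adv. Math. 410
(2022), Paper No. 108717.

\bibitem{FJK} E. Fabes, D. Jerison and C. Kenig, The Wiener test for degenerate
elliptic equations, Ann. Inst. Fourier (Grenoble) 32 (1982), no. 3, 151--182.

\bibitem{FKS} E. Fabes, C. Kenig and R. Serapioni, The local regularity of
solutions of degenerate elliptic equations, Comm. Partial Differential Equations
7 (1982), 77--116.

\bibitem{Ga} G. P. Galdi, An Introduction to the Mathematical Theory of the
Navier--Stokes Equations, 2nd edition, Springer, New York, 2011.

\bibitem{GR} J. Garc\'ia-Cuerva and J. L. Rubio de Francia, Weighted Norm
Inequalities and Related Topics, North-Holland, Amsterdam, 1985.

\bibitem{GS} P. Gyrya and L. Saloff-Coste, Neumann and Dirichlet heat kernels in
inner uniform domains, Ast\'erisque 336 (2011).

\bibitem{JK} D. Jerison and C. Kenig, The inhomogeneous Dirichlet problem in
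Lipschitz domains, J. Funct. Anal. 130 (1995), 161--219.

\bibitem{K} W. Kong, Y. Sawano, D. Yang, S. Yang and W. Yuan, Sobolev--Morrey
spaces and divergence-form degenerate second-order elliptic equations on domains
with higher co-dimensional boundaries, arXiv:2607.03380.

\bibitem{MS} P. Mattila and P. Saaranen, Ahlfors--David regular sets and
bilipschitz maps, Ann. Acad. Sci. Fenn. Math. 34 (2009), 487--502.

\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of
second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa (3) 17
(1963), 189--206.

\bibitem{PR} S. Pott and M. C. Reguera, Sharp B\'ekoll\'e estimates for the
Bergman projection, J. Funct. Anal. 265 (2013), 3233--3244.

\bibitem{Sh05} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second
order elliptic operators, Ann. Inst. Fourier (Grenoble) 55 (2005), 173--197.

\bibitem{Sh23} Z. Shen, Weighted $L^2$ estimates for elliptic homogenization in
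Lipschitz domains, J. Geom. Anal. 33 (2023), Paper No. 3.

\bibitem{St} E. M. Stein, Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals, Princeton University Press, Princeton,
1993.

\end{thebibliography}

\end{document}
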